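\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\mcl}{\mathcal}
\newcommand{\td}{\widetilde}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pol}{pol}

\begin{document}

\title[Certifying the Lipschitz norm of a random network]{Hardness of certifying the Lipschitz norm of a deep random network}
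\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lipschitz norm of a neural network is at most the product of the norms of its layers. For a ReLU network of width $n$ and depth $L$ with Gaussian weights, this bound is $\sqrt n\, e^{\Theta(L)}$, while the true norm of a wide network grows only like $\sqrt{\log L}$ with the depth. Assuming the hardness of continuous learning with errors, we show that efficient algorithms cannot do much better than the product bound. If $L \le n^{1/2-\ep}$ and the input dimension lies between $n^\ep$ and $n$, then every upper bound computable in polynomial time is at least $n^{1/2-\ep}\exp(n^{-\ep}L)$ with high probability. The same holds for upper bounds on the output over a small ball. The proof constructs networks that are computationally indistinguishable from Gaussian ones and take exponentially large values at hidden inputs.
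\end{abstract}

\maketitle

\section{Introduction and main results}

We ask how well the Lipschitz norm of a deep neural network with independent Gaussian weights can be bounded in polynomial time. Under a standard assumption from lattice cryptography, we find that one can hardly improve on multiplying the norms of the layers.

Upper bounds on the Lipschitz norm give guarantees of robustness \cite{szegedy} and of generalization \cite{bft}. The product of the norms of the layers is the simplest such bound, and much effort has gone into computing better ones, see for instance \cite{fazlyab,scaman,shi}. Mourrat \cite{mourrat} measured the loss in the product bound for a random network without its non-linearity. He proved that a product of $p\ge2$ independent $n$-by-$n$ matrices, with i.i.d.\ centered entries of unit variance and a finite moment of order larger than $4$, has $\ell^\infty\to\ell^\infty$ norm asymptotic to $\sqrt{2/\pi}\,n^{(p+1)/2}$. The product of the norms is of order $n^p$. He proposed this as a guide to what may happen for actual networks.

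For Gaussian ReLU networks, the product bound is indeed far from the truth. Improving on \cite{geuchen}, Dirksen, Finke, Geuchen, St\"oger and Voigtlaender \cite{dirksen} showed that the Lipschitz norm of a wide network grows like the square root of the logarithm of the depth. The product bound grows exponentially. For a linear network, the loss can be avoided by multiplying out the matrices. Our question is whether some efficient procedure can also avoid it for a typical non-linear network.

In the worst case, the Lipschitz norm is hard to compute \cite{scaman} and to approximate \cite{froese,jordan}. Exact verification also remains hard after a small random perturbation of a worst-case network \cite{soltanalian}. These results rely on specially designed weights, and they leave open the possibility of an algorithm that is always valid and is accurate on most networks. To our knowledge, no previous result rules this out for deep Gaussian networks.

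We now fix the setting. Let $d,n,L\ge1$, and let $\sigma(t):=\sqrt{2/n}\,\max(t,0)$ act on vectors coordinate by coordinate. Given $W_1\in\R^{n\times d}$, $W_2,\ldots,W_L\in\R^{n\times n}$ and $W_{L+1}\in\R^{1\times n}$, we set
\begin{equation*}
F(u):=W_{L+1}\,\sigma(W_L\cdots\sigma(W_1u)\cdots),\qquad \Lip_q(F):=\sup_{u\ne u'}\frac{|F(u)-F(u')|}{|u-u'|_q}.
\end{equation*}
Here $|\cdot|_q$ is the $\ell^q$ norm. We write $|\cdot|$ for $|\cdot|_2$, and $(e_i)$ for the canonical basis. The network is \emph{Gaussian} if all the weights are independent standard Gaussians. This is the version of the He initialization used in \cite{dirksen}. If $d,L\le n$, then with high probability the product bound reads
\begin{equation}
\label{e.product}
\Lip_2(F)\le |W_{L+1}|\prod_{\ell=1}^L\sqrt{\frac2n}\,\|W_\ell\|_{\ell^2\to\ell^2}\le 2\sqrt n\,3^L.
\end{equation}
In contrast, it is proved in \cite{dirksen} that if $n\ge CdL^6\log(eL)$, then with high probability and up to absolute constants,
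\begin{equation}
\label{e.truth}
\Lip_2(F)\asymp\sqrt{d\log(eL)},\qquad \Lip_\infty(F)\asymp d\sqrt{\log(eL)}.
\end{equation}
We use \eqref{e.truth} only for comparison.

Our hypothesis is the hardness of the \emph{continuous learning with errors} problem (CLWE) of Bruna, Regev, Song and Tang \cite{brst}. A \emph{sample with secret $s$}, for a unit vector $s\in\R^k$, is a pair $(g,b)$ where $g$ is a standard Gaussian vector of $\R^k$ and
\begin{equation*}
b=k\,g\cdot s+\mcl N \pmod{2\pi},
\end{equation*}
with $\mcl N$ an independent standard Gaussian. In a \emph{null sample}, $b$ is instead uniform and independent of $g$. The \emph{advantage} of a test is its probability of accepting independent null samples, minus its probability of accepting independent samples with a common, uniformly random secret.

\begin{assumption}[CLWE]
\label{a.clwe}
For every $C<+\infty$, no randomized test that runs in time polynomial in $k$ has advantage at least $k^{-C}$ for infinitely many $k$.
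\end{assumption}

In the notation of \cite{brst}, our parameters are $\gamma=k/\sqrt{2\pi}$ and $\beta=1/\sqrt{2\pi}$. Their main theorem applies whenever $\gamma\ge2\sqrt k$, $\beta\in(0,1)$ and $\gamma/\beta$ is polynomially bounded. It turns an efficient test into an efficient quantum algorithm that approximates the lattice problems GapSVP and SIVP within polynomial factors in the worst case. Classical reductions from learning with errors to CLWE are given in \cite{gvv}. As is customary for this problem, real numbers are understood to be given with polynomially many bits, and we do not track rounding errors.

A \emph{certificate} for a quantity $\mcl Q(F)$ is a polynomial-time algorithm that reads the weights and returns $\mcl C(F)\in\R\cup\{+\infty\}$, with $\mcl C(F)\ge\mcl Q(F)$ for every choice of weights.

\begin{theorem}[hardness of certification]
\label{t.hard}
Suppose that Assumption~\ref{a.clwe} holds. Let $\ep\in(0,\frac12)$, $q\in[1,\infty]$, $R>0$, and let $\mcl C$ be a certificate for either of the quantities
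\begin{equation*}
\Lip_q(F)\qquad\text{or}\qquad\sup_{|u-e_1|_q\le R}F(u).
\end{equation*}
As $n$ tends to infinity with $n^\ep\le d\le n$ and $1\le L\le n^{\frac12-\ep}$, a Gaussian network satisfies, with probability tending to $1$,
\begin{equation}
\label{e.hard}
\mcl C(F)\ge n^{\frac12-\ep}\exp\left(n^{-\ep}L\right).
\end{equation}
\end{theorem}

For $\Lip_2$, this matches the product bound \eqref{e.product} up to the two factors of $n^{-\ep}$ and constants. For example, take $d=n^{1/4}$ and $L=n^{1/10}$. By \eqref{e.truth}, the norm $\Lip_\infty(F)$ is of order $n^{1/4}\sqrt{\log n}$, and yet every certificate for it returns at least $\exp(L^{1-o(1)})$.

\begin{remark}
The result on Lipschitz norms extends to networks with $n$ outputs measured in $\ell^\infty$, by considering the first output. It also extends to networks with independent, efficiently samplable biases. Indeed, as noted in \cite{dirksen}, adding biases cannot decrease the Lipschitz norm, since $F$ is the limit of $t^{-1}F_{\mathrm{bias}}(t\,\cdot)$ as $t\to\infty$.
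\end{remark}

We deduce Theorem~\ref{t.hard} from the next result, which requires no unproved assumption.

\begin{theorem}[planted networks]
\label{t.plant}
There exist a constant $k_0$ and a randomized algorithm with the following properties. Given positive integers satisfying
\begin{equation}
\label{e.range}
k_0\le k<d\le n\qquad\text{and}\qquad n\ge k^{1200}L^2\log n,
\end{equation}
it returns, in time polynomial in $n$, the weights of a network $F$ and two points $u^+,u^-\in\R^d$.
\begin{enumerate}
\item With probability at least $1-n^{-k}$, we have
\begin{equation*}
|u^\pm-e_1|_1\le k^{-1}\qquad\text{and}\qquad \pm F(u^\pm)\ge k^{-300}\sqrt n\,\exp\left(k^{-401}L\right).
\end{equation*}
\item Let $\mcl A$ be a test that accepts Gaussian weights with probability $\pi$, and the weights returned by the algorithm with probability $\pi'$. With one call to $\mcl A$ and additional time polynomial in $n$, we obtain a test for CLWE in dimension $k$ with advantage $(\pi-\pi')/J$, where $J=\lceil L/k^{111}\rceil$.
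\end{enumerate}
\end{theorem}

Under Assumption~\ref{a.clwe}, with $k$ a small power of $n$, whoever samples the weights can thus hide inputs of enormous effect from every efficient inspection of the weights. By rotation invariance, $e_1$ can be replaced by any unit vector if distances are measured in $\ell^2$.

\begin{remark}
Suppose that, for some $c>0$, no test running in time $\exp(k^c)$ has advantage $\exp(-k^c)$ for infinitely many $k$. Taking $k=\lceil(\log n)^{2/c}\rceil$ in the proof of Theorem~\ref{t.hard} then allows us to replace $n^\ep$ by a power of $\log n$ throughout its statement.
\end{remark}

\begin{remark}
The exponents of $k$ are not optimized, and the results are purely asymptotic. We do not know whether $\exp(n^{-\ep}L)$ can be improved to $\exp(cL)$. The proof uses both the Gaussian law of the weights and the kink of the activation, and it says nothing about trained networks.
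\end{remark}

Planting an undetectable structure is a known route to the hardness of certification, see for instance \cite{bkw}. Goldwasser, Kim, Vaikuntanathan and Zamir \cite{gkvz} planted backdoors in networks with one random hidden layer, using CLWE in the case of Fourier features. Bogdanov, Rosen and Vafa \cite{brv} used a Gaussian first layer to hide distant inputs with nearly equal outputs. The fact that a threshold or a kink correlates with the periodic signal in CLWE samples is the basis of the hardness results for agnostic learning in \cite{dkr,tiegel}. We borrow this idea, and the case $L=1$ of our results is close to these works.

The main difficulty is to make the effect multiply with the depth, since the correlation just mentioned is small and is present only very near one secret point. We cut the network into blocks with independent secrets. In each block, Gaussian conditioning in the manner of \cite{bolthausen} exhibits $k$ linear forms of the state that are almost conserved from one layer to the next. We call their values the \emph{register}. Near the secret point, the first layers of the block add small coherent amounts to the register, and the register feeds the norm of the state at every later layer. As a result, the block slightly increases the norm, and it stretches a small $k$-dimensional disk into one that is wide enough to reach the secret point of the next block. A contraction argument, as in the shadowing lemma of hyperbolic dynamics \cite{pilyugin}, then yields one input whose trajectory passes near all the secret points.

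Section~\ref{s.plant} describes the construction and proves part (2) of Theorem~\ref{t.plant}. Section~\ref{s.lln} contains the only concentration estimate that we need. The effect of one layer is computed in Section~\ref{s.layer}, and that of one block in Section~\ref{s.block}. Section~\ref{s.glue} joins the blocks and completes the proofs of the two theorems.

\section{The planted network}
\label{s.plant}

In this section, we turn CLWE samples into weights, in such a way that null samples yield exactly Gaussian weights. We assume \eqref{e.range} from now on. The letter $C$ denotes absolute constants, and $k_0$ is taken large enough in terms of these. We write $O(t)$ for a number, vector or matrix whose Euclidean or operator norm is at most $Ct$. We set
\begin{equation*}
\theta:=k^{-145},\quad \omega:=k/\theta,\quad \rho:=k^{-3},\quad \delta:=\theta^4,\quad m_0:=k^{95},\quad m:=k^{111},
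\end{equation*}
\begin{equation*}
\kappa:=(\pi e)^{-\frac12}\left(1+\tfrac1k\right)^{-1-\frac k2}\theta k^{-\frac32},\qquad \eta:=m_0\kappa,\qquad \Gamma:=\eta\sqrt{2m}.
\end{equation*}
Up to absolute constants, we have
\begin{equation}
\label{e.sizes}
\kappa\asymp\theta k^{-\frac32},\qquad m_0\eta^2\asymp k^{-8},\qquad \Gamma\asymp k^4.
\end{equation}
A \emph{frame} is a matrix with $k+1$ orthonormal columns. For a matrix $M$ of full column rank, we write $\pol(M):=M(M^\top M)^{-1/2}$. Otherwise, $\pol(M)$ is some fixed matrix of the same size with orthonormal columns.

We first convert a sample $(g,b)$ into a triple $(z,g,a)\in\R\times\R^k\times\R^k$. We draw independent standard Gaussians $z\in\R$ and $a'\in\R^k$. We set $a:=a'$ with probability
\begin{equation*}
\tfrac12+\tfrac12\sin(\omega z+b)\sin(k^{-\frac12}a'\cdot g),
\end{equation*}
and $a:=-a'$ otherwise. Given $(z,g,b)$, the density of $a$ with respect to the standard Gaussian law is $1+\sin(\omega z+b)\sin(k^{-1/2}a\cdot g)$. Averaging over $b$, we see that a null sample gives a standard Gaussian triple. A sample with secret $s$ gives a triple with density $1+h_s$ with respect to the standard Gaussian law, where
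\begin{equation}
\label{e.h}
h_s(z,g,a):=e^{-\frac12}\sin\big(\omega(z+\theta\,g\cdot s)\big)\sin(k^{-\frac12}a\cdot g).
\end{equation}

We next build a \emph{block} of $m'\le m$ layers from a frame $Q_0$ in its input space and a supply of samples. For each $\ell\in\{1,\ldots,m'\}$, we take $n$ triples. They are made from fresh samples if $\ell\le m_0$, and are independent standard Gaussians if $\ell>m_0$. Let $Z_\ell\in\R^{n\times(k+1)}$ have the rows $(z,g)$, let $A_\ell\in\R^{n\times k}$ have the rows $a$, and let $D_\ell$ be the diagonal matrix with entries $\1_{\{z>0\}}$. We set $A_0:=0$, $B_1:=0$, and
\begin{equation*}
Q_\ell:=\pol(D_\ell Z_\ell)\ \ (\ell\ge1),\qquad B_\ell:=\pol(D_\ell A_\ell)\ \ (\ell\ge2),\qquad P_\ell:=I-Q_\ell Q_\ell^\top.
\end{equation*}
With independent standard Gaussian matrices $\td W_\ell$, the weights of the block are
\begin{equation}
\label{e.W}
W_\ell:=Z_\ell Q_{\ell-1}^\top+V_\ell P_{\ell-1},\qquad V_\ell:=B_\ell A_{\ell-1}^\top+(I-B_\ell B_\ell^\top)\td W_\ell.
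\end{equation}

\begin{lemma}[null samples]
\label{l.null}
For a fixed frame $Q_0$ and null samples, the matrices $W_1,\ldots,W_{m'},A_{m'}$ are independent and standard Gaussian.
\end{lemma}

\begin{proof}
The matrices $(Z_\ell,A_\ell,\td W_\ell)_{\ell\ge1}$ are independent and standard Gaussian. Fix $\ell\ge2$, and condition on all the $Z_i$, on $(A_i)_{i\ge\ell}$ and on $(\td W_i)_{i>\ell}$. This determines $B_\ell$ and $V_{\ell+1},\ldots,V_{m'}$. Since $B_\ell$ has orthonormal columns, $V_\ell$ is conditionally standard Gaussian. As $V_1=\td W_1$, it follows that the $Z_\ell$, the $V_\ell$ and $A_{m'}$ are independent and standard Gaussian. Now condition on $A_{m'}$ and $(Z_i,V_i)_{i<\ell}$. This determines $Q_{\ell-1}$ and $W_1,\ldots,W_{\ell-1}$, and $W_\ell$ is conditionally standard Gaussian.
\end{proof}

The planted network consists of $J=\lceil L/m\rceil$ consecutive blocks, all of length $m$ except possibly the last. Block $j$ is built from a frame $[x_j,U_j]$, with first column $x_j$, and from samples with a fresh uniformly random secret $s_j$. We take $x_1:=e_1$ and $U_1:=[e_2,\ldots,e_{k+1}]$. The output row $W_{L+1}$ is the transpose of the first column of the matrix $A_{m'}$ of the last block.

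For $j\ge2$, the frame $[x_j,U_j]$ is computed in polynomial time from the first $j-1$ blocks and their secrets. The rule is given in Section~\ref{s.glue}, and nothing else about it is used before then.

\begin{proof}[Proof of part (2) of Theorem~\ref{t.plant}]
For $0\le j<J$, let $\pi_j$ be the probability that $\mcl A$ accepts a network whose first $j$ blocks are planted and whose other weights are independent standard Gaussians. Thus $\pi_0=\pi$, and we set $\pi_J:=\pi'$. Our test picks $j$ uniformly in $\{1,\ldots,J\}$. It builds the first $j-1$ blocks with secrets of its own, computes $[x_j,U_j]$, and builds block $j$ from the samples to be tested. If $j<J$, it draws the remaining weights as Gaussians. If $j=J$, it reads $W_{L+1}$ from $A_{m'}$. It then applies $\mcl A$. Given $j$, it accepts with probability $\pi_j$ if the samples have a secret. By Lemma~\ref{l.null}, it accepts with probability $\pi_{j-1}$ if they are null. Its advantage is therefore $(\pi_0-\pi_J)/J$.
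\end{proof}

\section{A uniform law of large numbers}
\label{s.lln}

The points $u^\pm$ will depend on all the weights. In this section, we therefore prove a law of large numbers that holds along all the trajectories that we may need.

Given $c=(c_0,c_1,\ldots,c_J)\in\R\times(\R^k)^J$, we run the network from $c_0x_1$, adding $U_jc_j$ to the state at the entrance of block $j$. The input of a given layer is then $M(c)c$, where $M(c)$ is the linear map obtained by freezing the sets of positive preactivations of the earlier layers. We say that a pair $(y,v)$ is \emph{admissible} at this layer if it has the form $(M(c)c,M(c)c')$. In that case $(y,y)$ is admissible too, and we call $y$ admissible. If the layer has weights $W$, we define the image of $(y,v)$ to be
\begin{equation}
\label{e.image}
y':=\sigma(Wy),\qquad v':=\sqrt{2/n}\,\big(\1_{\{(Wy)_i>0\}}(Wv)_i\big)_{i\le n}.
\end{equation}
Admissibility is preserved by taking images and by multiplying by a positive number. At the entrance of block $j$, it is also preserved by adding vectors from the range of $U_j$ to $y$ and $v$. If $t\mapsto y(t)$ is a piecewise affine path, then for all but finitely many $t$, the image of $(y,\dot y)$ consists of $\sigma(Wy)$ and its derivative.

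The parameter $c$ has dimension at most $2kL$. Once the earlier activation patterns are fixed, the preactivations of a layer are linear in $c$. By the Sauer--Shelah lemma, they then produce at most $(n+1)^{2kL}$ patterns. Counting layer by layer as in \cite{bmm}, we find that $M(c)$ takes at most $(n+1)^{2kL^2}$ values at each layer.

Consider layer $\ell$ of a block with secret $s$. We denote by $\E_n$ the empirical average over the $n$ rows $\zeta=(z,g,a,w)$ of $[Z_\ell,A_\ell,\td W_\ell]$. We write $\P$ and $\E$ for the standard Gaussian law of $\zeta$ and its expectation. The actual law of a row corresponds to
\begin{equation*}
\E_*[\,\cdot\,]:=\E[(1+\chi h_s)\,\cdot\,],\qquad\text{where }\chi:=\1_{\{\ell\le m_0\}}.
\end{equation*}
Let $\mcl H$ be the sum of the ranges of two of the maps $M(c)$ at this layer. A \emph{test function} for $\mcl H$ is a function of $\zeta$ of the form
\begin{equation*}
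X=\beta_0z+g\cdot\beta_1+a\cdot\beta_2+\1_{\{z>0\}}\,a\cdot\beta_3+w\cdot\beta_4,\qquad \beta_4\in P_{\ell-1}\mcl H.
\end{equation*}
We denote by $\|X\|$ the Euclidean norm of $(\beta_0,\ldots,\beta_4)$.

\begin{proposition}[uniform concentration]
\label{p.lln}
The following event $\mcl G$ has probability at least $1-n^{-k}$. In every layer, no row has $z=0$, and for every $\mcl H$ and all test functions $X_1,\ldots,X_4$ for $\mcl H$,
\begin{equation}
\label{e.lln}
\left|(\E_n-\E_*)\left[\1_{\{X_1>0,\,X_2>0\}}X_3X_4\right]\right|\le\delta\,\|X_3\|\,\|X_4\|.
\end{equation}
\end{proposition}

\begin{proof}
The first condition holds almost surely. We fix a layer, and condition on the secret of its block and on everything drawn for the earlier layers. This determines $P_{\ell-1}$ and the possible spaces $\mcl H$, and the rows are conditionally i.i.d. Fix $\mcl H$. The test functions form a space of dimension $K\le8kL$. It suffices to bound the left side of \eqref{e.lln} by $\delta/2$ for $X_3,X_4$ in a $\frac14$-net of the unit sphere of this space, of cardinality at most $9^K$.

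We fix such a pair, and use standard inequalities that can be found in \cite{blm,vershynin}. Since $1+\chi h_s\le2$, the variable $f:=X_3X_4$ has subexponential norm at most $C$. Let $\bar f$ be $f$ clipped to $[-k,k]$. Then $\E_*|f-\bar f|\le Ce^{-k/C}\le\delta/16$. By Bernstein's inequality, $\E_n|f-\bar f|\le\delta/8$ outside an event of probability $2\exp(-n\delta^2/C)$.

The sets $\{X_1>0,X_2>0\}$ have at most $(n+1)^{2K}$ traces on $n$ points. By symmetrization and the maximal inequality for a finite class, the variable
\begin{equation*}
\sup_{X_1,X_2}\left|(\E_n-\E_*)\left[\1_{\{X_1>0,\,X_2>0\}}\bar f\,\right]\right|
\end{equation*}
has mean at most $Ck\sqrt{K\log n/n}\le\delta/8$. By the bounded differences inequality, it exceeds $\delta/4$ with probability at most $\exp(-n\delta^2/(Ck^2))$. Summing over the layers, the spaces $\mcl H$ and the nets, we bound the probability of failure by
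\begin{equation*}
3L\,(n+1)^{4kL^2}\,9^{16kL}\exp\left(-nk^{-1162}/C\right).
\end{equation*}
By \eqref{e.range}, this is at most $n^{-k}$.
\end{proof}

Until the end of the proof of Theorem~\ref{t.plant}, we work on the event $\mcl G$, and the arguments are deterministic.

\section{The case of one layer}
\label{s.layer}

In this section, we describe the image of an admissible pair in terms of a few coordinates. Fix a block with secret $s$. For a vector $v$ in the output space of layer $\ell$ of the block, or in the input space of the block if $\ell=0$, we set
\begin{gather*}
(\al(v),p(v)):=Q_\ell^\top v\in\R\times\R^k,\qquad v^\perp:=P_\ell v,\qquad r(v):=n^{-\frac12}A_\ell^\top v^\perp,\\
p^\circ(v):=p(v)-\theta\al(v)s,\qquad N(v):=\theta|\al(v)|+|p(v)|+|v^\perp|.
\end{gather*}
The vector $r(v)$ is the register. We have $|p^\circ(v)|\le N(v)$ and $|v|\le N(v)/\theta$. We say that an input $y$ of a layer is \emph{aligned} if
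\begin{equation*}
\al(y)\ge\tfrac12,\qquad N(y)\le k^5\theta,\qquad\text{and}\qquad \chi\big(|p^\circ(y)|+|y^\perp|\big)\le10\rho\theta.
\end{equation*}

\begin{proposition}[one layer]
\label{p.layer}
Let $(y,v)$ and $(\bar y,\bar v)$ be admissible at a layer, with $y$ and $\bar y$ aligned, and let $(y',v')$ and $(\bar y',\bar v')$ be their images. We have
\begin{gather}
\label{e.frame}
\theta^{-1}|\al(v')-\al(v)|+|p(v')-p(v)|\le Ck^{15}\theta N(v),\\
\label{e.gram}
|v'\cdot\bar v'-v\cdot\bar v-2r(v)\cdot r(\bar v)|\le Ck^{15}\theta N(v)N(\bar v),
\end{gather}
and
\begin{multline}
\label{e.reg}
|r(v')-r(v)-\chi\kappa\,p^\circ(v)|\\
\le Ck^5\theta|r(v)|+C\big(k^5|r(y)|+\theta^2+\chi k^{-4}\kappa\big)N(v).
\end{multline}
\end{proposition}

\begin{proof}
Let $\ell$ be the index of the layer in its block. The proof has four steps.

\medskip

\noindent\emph{Step 1.} We first reduce the statement to the computation of Gaussian integrals. By Gaussian integration by parts,
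\begin{equation}
\label{e.ibp}
\E\big[a\sin(k^{-\frac12}a\cdot g)\mid g\big]=k^{-\frac12}\,g\,e^{-|g|^2/(2k)}.
\end{equation}
We claim that
\begin{equation}
\label{e.cov}
2\,\E_*\big[\1_{\{z>0\}}\zeta\zeta^\top\big]=I+O(\delta).
\end{equation}
This is exact if $\chi=0$. The function $h_s$ is odd in $a$ and does not involve $w$, so it only contributes to the entries that pair $a$ with $(z,g)$. For these, we integrate over $a$ using \eqref{e.ibp}, and then over $g$ with $z$ fixed. This gives the Fourier transform, at the point $ks$, of a monomial of degree at most $2$ times a Gaussian density of variance $k/(k+1)$. Each entry is thus at most $Ck^2e^{-k^2/4}$, and \eqref{e.cov} follows.

Combining \eqref{e.cov} with \eqref{e.lln} for $X_1=X_2=z$, we obtain
\begin{equation*}
Q_\ell=\sqrt{2/n}\,D_\ell Z_\ell(I+O(\delta)),\qquad B_\ell=\sqrt{2/n}\,D_\ell A_\ell(I+O(\delta))\quad(\ell\ge2),
\end{equation*}
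and then
\begin{equation}
\label{e.cross}
n^{-\frac12}A_\ell^\top Q_\ell=O(\delta),\qquad n^{-\frac12}B_\ell^\top\td W_\ell v^\perp=O(\delta|v^\perp|).
\end{equation}
Using also $X_1=X_2=-z$, we see that each $A_i$ has operator norm at most $2\sqrt n$, so that $|r(v)|\le2N(v)$. By \eqref{e.W},
\begin{equation*}
W_\ell v=Z_\ell Q_{\ell-1}^\top v+\td W_\ell v^\perp+\sqrt n\,B_\ell\big(r(v)-n^{-\frac12}B_\ell^\top\td W_\ell v^\perp\big).
\end{equation*}
The coordinates of $W_\ell v$ are therefore the values, on the $n$ rows, of the test function
\begin{equation*}
X_v:=\al(v)z+Y_v+\1_{\{z>0\}}R_v,\qquad Y_v:=g\cdot p(v)+w\cdot v^\perp,\qquad R_v:=\sqrt2\,a\cdot\hat r(v),
\end{equation*}
for some vector $\hat r(v)=r(v)+O(\delta N(v))$. When $\ell=1$, we take $\hat r(v)=r(v)=0$. The same applies to $y$, $\bar y$ and $\bar v$.

Since $\|X_v\|\le CN(v)/\theta$ and $\delta=\theta^4$, we deduce from \eqref{e.image}, \eqref{e.lln} and \eqref{e.cross} that
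\begin{align}
\label{e.int1}
v'\cdot\bar v'&=2\,\E_*\big[\1_{\{X_y>0,\,X_{\bar y}>0\}}X_vX_{\bar v}\big]+O(\theta^2N(v)N(\bar v)),\\
\label{e.int2}
(\al(v'),p(v'))&=2\,\E_*\big[\1_{\{z>0,\,X_y>0\}}X_v\,(z,g)\big]+O(\theta^3N(v)),\\
\label{e.int3}
r(v')&=\sqrt2\,\E_*\big[\1_{\{X_y>0\}}X_v\,a\big]+O(\theta^3N(v)).
\end{align}
The coefficients of the test functions are held fixed in these expectations.

\medskip

\noindent\emph{Step 2.} We prove \eqref{e.frame} and \eqref{e.gram}. Under $\P$, the variables $Y_v$ and $R_v$ are centered Gaussians, independent of $z$, with standard deviation at most $CN(v)$. We set
\begin{equation*}
T:=2\big(|Y_y|+|R_y|+|Y_{\bar y}|+|R_{\bar y}|\big),\qquad S_v:=|\al(v)|T+|Y_v|+|R_v|.
\end{equation*}
Their $L^4$ norms are at most $Ck^5\theta$ and $Ck^5N(v)$ respectively. If $|z|>T$, then $X_y$ and $X_{\bar y}$ have the sign of $z$. If $|z|\le T$, then $|X_v|\le S_v$. Given $(g,a,w)$, the second case has probability at most $T$.

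We replace the indicators in \eqref{e.int1} and \eqref{e.int2} by $\1_{\{z>0\}}$, and recall that $1+\chi h_s\le2$. The errors on $v'\cdot\bar v'$, on $\al(v')$, and on $p(v')\cdot\nu$ for a unit vector $\nu$, are bounded by constant multiples of
\begin{gather*}
\E[TS_vS_{\bar v}]\le Ck^{15}\theta N(v)N(\bar v),\qquad \E[T^2S_v]\le Ck^{15}\theta^2N(v),\\
\E[TS_v|g\cdot\nu|]\le Ck^{10}\theta N(v),
\end{gather*}
respectively. On $\{z>0\}$, we have $X_v=\zeta\cdot(\al(v),p(v),\sqrt2\,\hat r(v),v^\perp)$. The remaining integrals are thus given by \eqref{e.cov}, and we obtain \eqref{e.frame} and \eqref{e.gram}.

\medskip

\noindent\emph{Step 3.} We isolate the contribution of $h_s$ to \eqref{e.int3}. Let $\mcl E:=\{\al(y)z+Y_y>0\}$. Given $(g,a,w)$, the events $\mcl E$ and $\{X_y>0\}$ can only differ for $z$ in a subinterval of $[-T,T]$ of length at most $4|R_y|$. Replacing $\{X_y>0\}$ by $\mcl E$ in \eqref{e.int3} therefore costs at most
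\begin{equation*}
C\sup_{|\nu|=1}\E\big[|R_y|\,S_v\,|a\cdot\nu|\big]\le C\big(k^5|r(y)|+\theta^2\big)N(v).
\end{equation*}
The event $\mcl E$ does not involve $a$. By parity in $a$,
\begin{equation*}
\sqrt2\,\E_*[\1_{\mcl E}X_v\,a]=2\,\P[\mcl E\cap\{z>0\}]\,\hat r(v)+\chi\,\mcl I,
\end{equation*}
where $\mcl I:=\sqrt2\,\E[h_s\1_{\mcl E}(\al(v)z+Y_v)\,a]$. Moreover, $2\,\P[\mcl E\cap\{z>0\}]=1+O(k^5\theta)$. To obtain \eqref{e.reg}, it remains to show that when $\chi=1$,
\begin{equation}
\label{e.write}
\mcl I=\kappa\big(p^\circ(v)+O(k^{-4}N(v))\big).
\end{equation}

\medskip

\noindent\emph{Step 4.} We prove \eqref{e.write}. Let $t:=z+\theta\,g\cdot s$ and $Y_v^\circ:=g\cdot p^\circ(v)+w\cdot v^\perp$, so that $\al(v)z+Y_v=\al(v)t+Y^\circ_v$. We have $\mcl E=\{t>\tau\}$ for $\tau:=-Y_y^\circ/\al(y)$. Since $y$ is aligned, $\tau$ has standard deviation at most $20\rho\theta$. Let $\varphi$ be the standard Gaussian density, and
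\begin{equation*}
f(t):=(\al(v)t+Y_v^\circ)\,\varphi(t-\theta\,g\cdot s).
\end{equation*}
By \eqref{e.h} and \eqref{e.ibp},
\begin{equation}
\label{e.I}
\mcl I=\sqrt{\frac2{ek}}\ \E\left[g\,e^{-|g|^2/(2k)}\int_\tau^\infty\sin(\omega t)f(t)\,\d t\right].
\end{equation}
Three integrations by parts give
\begin{equation*}
\left|\omega\int_0^\infty\sin(\omega t)f(t)\,\d t-f(0)\right|\le2\omega^{-2}\|f'''\|_{L^1}\le C\omega^{-2}\big(|\al(v)|+|Y_v|\big).
\end{equation*}
We also have $|f(0)-\varphi(0)Y_v^\circ|\le\theta|g\cdot s|\,|Y_v^\circ|$, and
\begin{equation*}
\left|\omega\int_0^\tau\sin(\omega t)f(t)\,\d t\right|\le\omega^2\tau^2\big(|\al(v)\tau|+|Y_v^\circ|\big).
\end{equation*}
As $\omega\rho\theta=k^{-2}$, each of these three errors has $L^2$ norm at most $Ck^{-4}N(v)$. Testing \eqref{e.I} against a unit vector and using the Cauchy--Schwarz inequality, we get
\begin{equation*}
\mcl I=\frac{1}{\omega\sqrt{\pi ek}}\left(\E\big[g\,e^{-|g|^2/(2k)}Y_v^\circ\big]+O(k^{-4}N(v))\right).
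\end{equation*}
The last expectation equals $(1+1/k)^{-1-k/2}p^\circ(v)$. By the definition of $\kappa$, this is \eqref{e.write}.
\end{proof}

\section{The case of one block}
\label{s.block}

We now iterate Proposition~\ref{p.layer} through a block with frame $[x,U]$, secret $s$ and length $m'$. Let $\Phi$ be the composition of its layers. We set
\begin{equation*}
o^\pm:=x+\theta U(s\pm2\rho e_1),\qquad \mcl B^\pm:=\{y:|y-o^\pm|\le\rho\theta\}.
\end{equation*}
Every $y\in\mcl B^\pm$ satisfies
\begin{equation}
\label{e.ball}
|\al(y)-1|\le\rho\theta,\quad |y^\perp|\le\rho\theta,\quad N(y)\le3\theta,\quad |p^\circ(y)\mp2\rho\theta e_1|\le\tfrac32\rho\theta.
\end{equation}
For a pair $(y,v)$ at the entrance of the block, we denote by $(y_\ell,v_\ell)$ its image after $\ell$ layers. We also write $\eta_\ell:=\kappa\min(\ell,m_0)$.

\begin{lemma}
\label{l.iterate}
Let $(y,v)$ and $(\bar y,\bar v)$ be admissible, with $y,\bar y\in\mcl B^+\cup\mcl B^-$. For every $\ell\le m'$, we have
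\begin{gather}
\label{e.reg2}
r(v_\ell)=\eta_\ell\big(p^\circ(v)+O(k^{-4}N(v))\big),\\
\label{e.gram2}
v_\ell\cdot\bar v_\ell=v\cdot\bar v+2\sum_{i<\ell}r(v_i)\cdot r(\bar v_i)+O\big(k^{-11}N(v)N(\bar v)\big).
\end{gather}
\end{lemma}

\begin{proof}
We show by induction on $i$ that for all such pairs, $y_i$ is aligned for the next layer and
\begin{equation}
\label{e.boot}
|r(v_i)|\le2\eta_iN(v),\qquad N(v_i)\le
\begin{cases}
2N(v)&\text{if }i\le m_0,\\
3\Gamma N(v)&\text{if }i>m_0.
\end{cases}
\end{equation}
For $i=0$, this follows from \eqref{e.ball} and $A_0=0$. Assume that it holds for every $i<\ell$. Since $mk^{15}\theta\Gamma\le Ck^{-15}$, summing \eqref{e.frame} gives, for $i\le\ell$,
\begin{equation}
\label{e.frame2}
\theta^{-1}|\al(v_i)-\al(v)|+|p(v_i)-p(v)|\le Ck^{-15}N(v).
\end{equation}
Since $mk^{15}\theta\Gamma^2\le Ck^{-11}$, summing \eqref{e.gram} gives \eqref{e.gram2}.

We next sum \eqref{e.reg}. Applying \eqref{e.boot} to $(y,y)$, we see that $|r(y_i)|\le6\eta_\ell\theta$ for $i<\ell$. The total error is thus at most
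\begin{equation*}
C\big(\ell k^9\theta\eta_\ell+\ell k^4\theta^2+k^{-4}\eta_\ell\big)N(v)\le Ck^{-4}\eta_\ell N(v),
\end{equation*}
where we used $\ell\le m$ for the first term and $\ell\le k^{16}\eta_\ell/\kappa$ for the second. Together with \eqref{e.frame2}, this proves \eqref{e.reg2}, and hence the first part of \eqref{e.boot} for $i=\ell$.

By \eqref{e.frame2}, the quantities $\al(v_\ell)^2$ and $|p(v_\ell)|^2$ differ from their initial values by at most $Ck^{-15}N(v)^2$. It then follows from \eqref{e.gram2} that
\begin{equation*}
|v_\ell^\perp|^2\le|v^\perp|^2+(8\ell\eta^2+Ck^{-11})N(v)^2.
\end{equation*}
Thus $|v_\ell^\perp|-|v^\perp|$ is at most $(2\Gamma+1)N(v)$ in all cases. By \eqref{e.sizes}, it is at most $Ck^{-4}N(v)$ if $\ell\le m_0$. These bounds and \eqref{e.frame2} give the second part of \eqref{e.boot}. Applied with $v=y$ and combined with \eqref{e.ball}, they also show that $y_\ell$ is aligned. The induction hypothesis contains no unspecified constant, so the constants in \eqref{e.reg2} and \eqref{e.gram2} do not depend on $\ell$.
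\end{proof}

For a block of full length $m$ and a point $y_*$ at its entrance, we define
\begin{equation}
\label{e.next}
\lambda:=|\Phi(y_*)|,\qquad x':=\lambda^{-1}\Phi(y_*),\qquad U':=\pol\big((I-x'x'^\top)H\big),
\end{equation}
where $H\in\R^{n\times k}$ is the matrix with columns
\begin{equation*}
He_i:=\frac2{\rho\theta}\Big(\Phi\big(y_*+\tfrac{\rho\theta}2Ue_i\big)-\Phi(y_*)\Big).
\end{equation*}

\begin{proposition}[one block]
\label{p.block}
For every admissible $y\in\mcl B^\pm$, we have
\begin{equation}
\label{e.output}
\pm(A_{m'}e_1)\cdot\Phi(y)\ge k^{-295}\sqrt n\,|y|.
\end{equation}
If $m'=m$, then also
\begin{equation}
\label{e.growth}
|\Phi(y)|\ge e^{\theta^2}|y|.
\end{equation}
If moreover $y_*$ is admissible and $|y_*-o^+|\le\rho\theta/2$, then $[x',U']$ is a frame, and every admissible pair $(y,v)$ with $y\in\mcl B^+$ satisfies
\begin{equation}
\label{e.expand}
\lambda^{-1}v_m=\Gamma\,U'U^\top v+O(\sqrt k\,|v|).
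\end{equation}
\end{proposition}

\begin{proof}
We first apply Lemma~\ref{l.iterate} to the pair $(y,y)$. Together with \eqref{e.ball}, it gives $|\Phi(y)|=1+O(\theta)$ and
\begin{equation*}
\pm r(y_\ell)\cdot e_1\ge\eta_\ell\rho\theta/4.
\end{equation*}
By \eqref{e.cross}, we have $n^{-1/2}A_{m'}^\top\Phi(y)=r(y_{m'})+O(\delta)$. Since $\eta_{m'}\rho\theta\ge\kappa\rho\theta\asymp k^{-294.5}$ and $|y|\le2$, we obtain \eqref{e.output}.

Suppose from now on that $m'=m$, and note that
\begin{equation}
\label{e.sumeta}
(1-k^{-16})\Gamma^2\le2\sum_{\ell<m}\eta_\ell^2\le\Gamma^2.
\end{equation}
As $\Gamma\rho\asymp k$, the estimate \eqref{e.gram2} yields $|\Phi(y)|^2\ge|y|^2+k^2\theta^2/C$. This implies \eqref{e.growth}.

We turn to \eqref{e.expand}. Let $H_\ell$ be defined like $H$, using only the first $\ell$ layers, so that $H_0=U$ and $H_m=H$. The vector $H_\ell e_i$ is the average, over $t\in[0,\rho\theta/2]$, of the vectors $v_\ell$ issued from the admissible pairs $(y_*+tUe_i,Ue_i)$, whose first components lie in $\mcl B^+$. Let $\nu\in\R^k$ be a unit vector, and let $(y,v)$ be as in the statement with $|v|=1$. We consider the two sequences
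\begin{equation*}
f_\ell:=H_\ell\nu\qquad\text{and}\qquad f_\ell:=v_\ell-H_\ell U^\top v.
\end{equation*}
The estimate \eqref{e.reg2} is linear and \eqref{e.gram2} is bilinear. Since $|\cdot|_1\le\sqrt k\,|\cdot|$ on $\R^k$, both estimates hold for either sequence, with $C\sqrt k$ in place of $N(v)$. As $|f_0|\le1$, we get
\begin{equation*}
|f_m|^2=O(1)+2\sum_{\ell<m}\eta_\ell^2\,\big|p^\circ(f_0)+O(k^{-\frac72})\big|^2.
\end{equation*}
By \eqref{e.sumeta} and the triangle inequality, $|f_m|=\Gamma|p^\circ(f_0)|+O(\sqrt k)$. We have $p^\circ(f_0)=\nu$ for the first sequence, and $|p^\circ(f_0)|\le\theta$ for the second. Therefore
\begin{equation}
\label{e.H}
|H\nu|=\Gamma+O(\sqrt k),\qquad |v_m-HU^\top v|\le C\sqrt k.
\end{equation}
Pairing the first sequence with the trajectory of $y_*$ in \eqref{e.gram2}, we also find that $|x'\cdot H\nu|\le C\Gamma^2\theta\le1$. All the singular values of $(I-x'x'^\top)H$ are thus $\Gamma+O(\sqrt k)$. It follows that $[x',U']$ is a frame and that $H=\Gamma U'+O(\sqrt k)$. Since $\lambda=1+O(\theta)$, the second part of \eqref{e.H} gives \eqref{e.expand}.
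\end{proof}

\section{Products of blocks}
\label{s.glue}

In this last section, we specify the frames and find inputs whose trajectories visit the ball of every block. We add an index $j$ to the objects attached to block $j$. We fix a sign $\pm$ for the last block and use the sign $+$ for all the others. We write $o_j=x_j+\theta U_jt_j$ and $\mcl B_j$ for the corresponding center and ball, so that $t_j=s_j\pm2\rho e_1$.

Suppose that the first $j$ blocks have been built, and that the numbers $\lambda_i>0$ are known for $i<j$. We set $\Psi_i:=\lambda_i^{-1}\Phi_i$. To each $\xi=(\xi_1,\ldots,\xi_j)\in(\R^k)^j$, we associate the states
\begin{equation*}
y^1(\xi):=x_1+\theta U_1\xi_1,\qquad y^{i+1}(\xi):=(I-U_{i+1}U_{i+1}^\top)\Psi_i(y^i(\xi))+\theta U_{i+1}\xi_{i+1}.
\end{equation*}
They are admissible, and $U_i^\top y^i(\xi)=\theta\xi_i$. We define a map $\Lambda$ by $\Lambda(\xi)_j:=\xi_j$ and
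\begin{equation*}
\Lambda(\xi)_i:=\xi_i+\Gamma^{-1}\big(\xi_{i+1}-\theta^{-1}U_{i+1}^\top\Psi_i(y^i(\xi))\big)\qquad(i<j).
\end{equation*}
Thus $\xi$ is a fixed point of $\Lambda$ exactly when $y^{i+1}(\xi)=\Psi_i(y^i(\xi))$ for every $i<j$.

The rule announced in Section~\ref{s.plant} is as follows. Starting from the empty sequence $\xi^{(0)}$, we obtain $\xi^{(j)}$ by applying $\Lambda$ to $(\xi^{(j-1)},t_j)$ a total of $n$ times. If $j<J$, we define $\lambda_j$, $x_{j+1}$ and $U_{j+1}$ by \eqref{e.next} with $y_*=y^j(\xi^{(j)})$. If this does not define a frame, we use a fixed frame and $\lambda_j=1$; we will see that this does not occur on $\mcl G$. Finally, we set $u^\pm:=y^1(\xi^{(J)})$. All this takes polynomial time, and the weights do not depend on the sign chosen for the last block.

\begin{proposition}[shadowing]
\label{p.shadow}
For every $j\le J$, the map $\Lambda$ has a fixed point $\xi^*\in(\R^k)^j$ such that $|\xi^*_1-\xi_1^{(j)}|\le3^{-n}$ and $|y^i(\xi^*)-o_i|\le\rho\theta/2$ for every $i\le j$.
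\end{proposition}

\begin{proof}
We write $\gamma:=\Gamma/4$ and $\|\xi\|_j:=\max_{i\le j}\gamma^{j-i}|\xi_i|$. Along with the statement, we prove by induction on $j$ that $\|\Lambda(\xi^{(j)})-\xi^{(j)}\|_j\le3^{-n}$, and that $\xi=\xi^{(j)}$ satisfies
\begin{equation}
\label{e.stay}
|y^i(\xi)-o_i|\le\theta\bigg(\frac\rho4+2\sum_{l=1}^{j-i}\gamma^{-l}\bigg)\qquad(i\le j).
\end{equation}
The right side of \eqref{e.stay} is at most $\rho\theta/2$. For $j=1$, the map $\Lambda$ is the identity and $y^1(\xi^{(1)})=o_1$. We now let $j\ge2$ and assume the claims for all smaller indices. In particular, \eqref{e.expand} holds for each block $i<j$.

\medskip

\noindent\emph{Step 1.} We examine the starting point $\hat\xi:=(\xi^{(j-1)},t_j)$. For $i<j$, we have $y^i(\hat\xi)=y^i(\xi^{(j-1)})$. By construction, $\Psi_{j-1}(y^{j-1}(\hat\xi))=x_j$. Hence $y^j(\hat\xi)=o_j$ and $\Lambda(\hat\xi)_{j-1}-\hat\xi_{j-1}=t_j/\Gamma$, so that
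\begin{equation}
\label{e.start}
\|\Lambda(\hat\xi)-\hat\xi\|_j\le\max\big(\gamma3^{-n},|t_j|/4\big)\le\tfrac13.
\end{equation}

\medskip

\noindent\emph{Step 2.} We show that \eqref{e.stay} holds on the whole convex set
\begin{equation*}
\mcl K:=\{\xi:\xi_j=t_j,\ \|\xi-\hat\xi\|_j\le1\}.
\end{equation*}
Let $\xi$ move along a segment of $\mcl K$ with $\|\dot\xi\|_j\le1$. The paths $y^i$ are piecewise affine, and $(y^i,\dot y^i)$ is admissible at all but finitely many times. We claim that along every such segment,
\begin{equation}
\label{e.speed}
|\dot y^i|\le2\theta\gamma^{i-j}\qquad(i<j).
\end{equation}
This is clear for $i=1$. Suppose that it holds for some $i<j$. Integrating it from $\hat\xi$ and using the induction hypothesis on $\xi^{(j-1)}$, we obtain \eqref{e.stay} for this $i$ on all of $\mcl K$. In particular $y^i(\mcl K)\subset\mcl B_i$, and \eqref{e.expand} gives
\begin{equation}
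\label{e.deriv}
\frac{\d}{\d t}\Psi_i(y^i)=\Gamma\theta\,U_{i+1}\dot\xi_i+O\big(\sqrt k\,\theta\gamma^{i-j}\big).
\end{equation}
Hence $|\dot y^{i+1}|\le\theta|\dot\xi_{i+1}|+C\sqrt k\,\theta\gamma^{i-j}$. If $i+1<j$, this proves \eqref{e.speed} for $i+1$. If $i+1=j$, then $\dot\xi_j=0$ and $|\dot y^j|\le Ck^{-7/2}\theta\le\rho\theta/4$, which proves \eqref{e.stay} for the index $j$.

\medskip

\noindent\emph{Step 3.} We conclude by contraction. By \eqref{e.deriv}, for $i<j$,
\begin{equation*}
\frac{\d}{\d t}\Lambda(\xi)_i=\Gamma^{-1}\big(\dot\xi_{i+1}+O(\sqrt k\,\gamma^{i-j})\big).
\end{equation*}
The Lipschitz constant of $\Lambda$ on $\mcl K$ for $\|\cdot\|_j$ is thus at most $\frac14+C\sqrt k/\Gamma\le\frac13$. By \eqref{e.start}, $\Lambda$ maps $\mcl K$ into itself. It has a fixed point $\xi^*\in\mcl K$, and its $n$-th iterate $\xi^{(j)}\in\mcl K$ is within $3^{-n}$ of both $\xi^*$ and $\Lambda(\xi^{(j)})$. Together with Step 2, this completes the induction.
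\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{t.plant}]
We work on $\mcl G$, which has probability at least $1-n^{-k}$. Let $\xi^*$ be given by Proposition~\ref{p.shadow} for $j=J$. The segment from $y^1(\xi^*)$ to $u^\pm$ has length at most $3^{-n}\theta$. By \eqref{e.range}, we have $(2\Gamma)^J3^{-n}\le\rho/2$. Using \eqref{e.expand} and induction on $i\le J$, we see that the image of this segment by $\Psi_{i-1}\circ\cdots\circ\Psi_1$ starts at $y^i(\xi^*)$, has length at most $(2\Gamma)^{i-1}3^{-n}\theta$, and therefore lies in $\mcl B_i$.

When the network is run on $u^\pm$, the input of block $i$ is thus a positive multiple of an admissible point of $\mcl B_i$. The inequalities \eqref{e.output} and \eqref{e.growth} are homogeneous in $y$, so
\begin{equation*}
\pm F(u^\pm)\ge k^{-295}\sqrt n\,e^{(J-1)\theta^2}|u^\pm|.
\end{equation*}
We have $|u^\pm|\ge1$ and $(J-1)\theta^2\ge k^{-401}L-1$, which gives the announced bound. Finally, $u^\pm-e_1$ has at most $k$ non-zero coordinates and Euclidean norm at most $2\theta$. Its $\ell^1$ norm is therefore at most $k^{-1}$.
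\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hard}]
Let $k:=\lfloor n^{\ep/1200}\rfloor$. For large $n$, the condition \eqref{e.range} holds for all the allowed values of $d$ and $L$. Let $\mcl A$ be the test that accepts a network when \eqref{e.hard} fails. On the event in part (1) of Theorem~\ref{t.plant}, we have $|u^+-u^-|_q\le1$ and $|u^+-e_1|_q\le R$. Both quantities in Theorem~\ref{t.hard} are then at least
\begin{equation*}
k^{-300}\sqrt n\,\exp(k^{-401}L)\ge n^{\frac12-\ep}\exp(n^{-\ep}L).
\end{equation*}
Since $\mcl C$ is a valid upper bound for every network, $\mcl A$ accepts the planted network with probability at most $n^{-k}$. If $\pi$ is its probability of accepting the Gaussian network, then part (2) gives a test for CLWE with advantage at least $\pi/L-n^{-k}$. This test runs in time polynomial in $k$.

Suppose that $\pi\ge c>0$ for infinitely many triples $(n,d,L)$. Each value of $k$ corresponds to polynomially many triples. Picking one of them uniformly at random and running the associated test, we obtain an inverse polynomial advantage for infinitely many $k$. This contradicts Assumption~\ref{a.clwe}.
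\end{proof}

\end{document}
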